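\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\splus}{\Sigma^{\infty}_{+}}
\newcommand{\sma}{\wedge}
\newcommand{\aC}{\mathcal{C}}
\newcommand{\aI}{\mathcal{I}}
\newcommand{\aL}{\mathcal{L}}
\newcommand{\aP}{\mathcal{P}}
\newcommand{\aU}{\mathcal{U}}
\newcommand{\thickS}{\mathcal{T}_{DX}(S)}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\bE}{\overline{E}}
\newcommand{\bD}{\overline{D}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\trf}{trf}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
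\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}

\begin{document}

\title[Derived Koszul Duality for Infinite Complexes]
{Derived Koszul Duality and the Algebraic $K$-Theory of Infinite Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 19D10; Secondary 55P43, 19D55}

\begin{abstract}
Blumberg and Mandell recovered Waldhausen's $A(X)$ from modules over
$DX=S^{X_{+}}$ when $X$ is a simply connected finite complex. We
determine the exact range of this duality among connected spaces with
finitely generated integral cohomology ring: it holds if and only if
$X$ is simply connected and has finite dimensional rational
cohomology. In particular it holds for the plus construction on the
classifying space of a finite perfect group, and it fails for
$\mathbb{C}P^{\infty}$. Simple connectivity is necessary without any
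finiteness hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

For a connected based space $X$, the ring spectrum $\splus\Omega X$
determines the Spanier--Whitehead dual $DX=S^{X_{+}}$, which is the
endomorphism ring spectrum of the trivial module $S$. Derived Koszul
duality asks how far this can be reversed. Smashing with $S$ over
$\splus\Omega X$ carries compact $\splus\Omega X$-modules into the
thick subcategory $\thickS$ of $DX$-modules generated by $S$. This
gives the \emph{Koszul duality map}
\[
\kappa_{X}\colon A(X)=K(\splus\Omega X)\longrightarrow K(\thickS).
\]
Blumberg and Mandell \cite[Theorem~1.1 and \S5]{BM} proved that
$\kappa_{X}$ is an equivalence when $X$ is a simply connected finite
complex. (They write the target as $K(\mathcal{M}_{DX}(S))$.) Their
proof rests on the \emph{double centralizer condition} of Dwyer,
Greenlees, and Iyengar \cite{DGI}, which says that
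\[
\delta_{X}\colon \splus\Omega X\longrightarrow \Hom_{DX}(S,S)
\]
is an equivalence.

Hess and Shipley \cite{HS} later gave a Koszul dual description of
$A(X)$ for every connected $X$, but it uses comodules and so avoids
$DX$. Campbell \cite{Campbell} treated the corresponding duality for
$THH$, and Chen, Eshmatov, and Huang \cite{CEH} discuss the analogue of
the theorem for locally finite differential graded algebras over a
field. Over a field, infinite complexes of finite type cause no
difficulty, because their chains are equivalent to their double duals.
This is false over the sphere: by the Segal conjecture it already fails
for $BC_{p}$. We show that the duality nevertheless extends to a large
class of infinite complexes, and we find its boundary.

\begin{thm}\label{main}
Let $X$ be a connected space such that $H^{*}(X;\bZ)$ is finitely
generated as a ring. The following are equivalent.
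\begin{enumerate}
\item $\kappa_{X}\colon A(X)\to K(\thickS)$ is an equivalence.
\item $\delta_{X}\colon\splus\Omega X\to\Hom_{DX}(S,S)$ is an
equivalence.
\item $X$ is simply connected and $H^{*}(X;\bQ)$ is finite dimensional.
\end{enumerate}
\end{thm}

The companion results of \cite{BM} identify $K(DX)$ with the geometric
Swan theory $G(X)$ as an $E_{\infty}$ ring spectrum and make the
duality a map of modules. These extend formally to all connected spaces
(Proposition~\ref{formal}), so under the conditions of
Theorem~\ref{main} the map $\kappa_{X}$ is an equivalence of
$G(X)$-modules. Quillen's plus construction supplies many infinite
complexes satisfying these conditions.

\begin{cor}\label{plus}
Let $X$ be a connected space with perfect fundamental group, and
suppose that some finite cover of $X$ is homotopy equivalent to a
finite complex. Then $K(\thickS)\simeq A(X^{+})$.
\end{cor}

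This applies to the classifying spaces of finite perfect groups, of
$SL_{n}(\bZ)$ for $n\geq 3$, and of mapping class groups of closed
oriented surfaces of genus at least $3$.

The two obstructions in Theorem~\ref{main} exist in greater generality.
It is observed in \cite[\S3]{BM} that $\delta_{X}$ is not an
equivalence for a finite complex with nontrivial fundamental group.
This does not by itself prevent $\kappa_{X}$ from being one, and we
need a different argument.

\begin{thm}\label{pione}
Let $X$ be any connected space. If $\kappa_{X}$ is an equivalence, then
$X$ is simply connected.
\end{thm}

\begin{thm}\label{big}
Let $X$ be a simply connected space of finite type. Suppose that for
some $k>0$ there is a class in $H^{k}(X;\bZ)$ whose reduction mod $p$
is non-nilpotent for infinitely many primes $p$. Then $K_{k}(\thickS)$
is uncountable. In particular, $K(\thickS)$ is not equivalent to $A(X)$
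by any map.
\end{thm}

Theorem~\ref{big} applies to $BU$, to $K(\bZ,2m)$, and to the
classifying space of every nontrivial connected compact Lie group.

One would like to remove the finite generation hypothesis from
Theorem~\ref{main}. The resulting statement is false, and the next
result shows that the double centralizer condition for general spaces
depends on the vanishing of individual stable stems. We do not obtain a
classification in that generality.

\begin{prop}\label{moore}
Choose integers $n_{p}\geq 3$, indexed by the primes and tending to
infinity, and let $X=\bigvee_{p}S^{n_{p}}\cup_{p}e^{n_{p}+1}$. Then
$\delta_{X}$ is an equivalence if and only if, for each integer $k$, we
have $\pi_{n_{p}+k}(S/p)=0$ for all but finitely many $p$. The map
$\kappa_{X}$ is an equivalence when $n_{p}=p+1$ and is not one when
$n_{p}=2p$.
\end{prop}

The positive part of Theorem~\ref{main} is proved by chromatic methods.
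The obstruction to the double centralizer condition is built from
spectra that are local with respect to the sum of the Morava
$K$-theories, by a theorem of Hopkins and Ravenel \cite{HR}. We show
that they are also acyclic, using maps that generalize the transfer of
a finite group. Finite generation provides such a map rationally, and
the nilpotence theorem of Mathew, Naumann, and Noel \cite{MNN} then
provides one at every height. The idea of promoting a rational transfer
in this way is taken from the descent arguments of \cite{CMNN}.

Section~\ref{secsetup} sets up the duality in terms of parametrized
spectra. Section~\ref{sectransfer} reduces the double centralizer
condition to the existence of transfers, and Section~\ref{secfg}
constructs them and proves Corollary~\ref{plus}. Section~\ref{secpi}
proves Theorem~\ref{pione}. Section~\ref{secrat} proves
Theorem~\ref{big}, finishes the proof of Theorem~\ref{main}, and proves
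Proposition~\ref{moore}.

\section{Parametrized spectra and the double centralizer map}
\label{secsetup}

We work with stable $\infty$-categories \cite{HA}, so all constructions
are derived, and $\Hom$ denotes a mapping spectrum. We use connective
$K$-theory, which agrees with that of the Waldhausen models in
\cite{BM} by \cite[\S7]{BGT}. A spectrum has \emph{finite type} if it
is bounded below and its homotopy groups are finitely generated. A
space has finite type if its suspension spectrum does. This holds as
soon as each integral cohomology group is finitely generated
\cite[3F.12]{Hatcher}, and so it holds for the spaces in
Theorem~\ref{main}.

\begin{notn}
Let $X$ be a connected space with base point $i\colon *\to X$ and
projection $r\colon X\to *$. Put
\[
R=\splus\Omega X,\qquad E=DX,\qquad C=\splus X,\qquad
\hR=\Hom_{E}(S,S),
\]
where $E$ acts on $S$ by restriction to the base point. We add a
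subscript $X$ when needed. The fiber of an augmentation $B\to S$ is
written $\overline{B}$.
\end{notn}

Let $\Sp^{X}$ be the category of functors from $X$ to spectra, with the
fiberwise smash product and unit $S_{X}=r^{*}S$. Pullback $f^{*}$ along
a map of spaces has a left adjoint $f_{!}$ and a right adjoint $f_{*}$,
and there is a projection formula
$L\sma f_{!}L'\simeq f_{!}(f^{*}L\sma L')$. The object $i_{!}S$ is a
compact generator with endomorphism ring $R$. Thus $\Sp^{X}$ is the
category of right $R$-modules, $i^{*}$ is the forgetful functor, and
$r_{!}=(-)\sma_{R}S$.

Since $E$ is the endomorphism ring of the unit, there is a symmetric
monoidal functor $u\colon\Mod_{E}\to\Sp^{X}$ with right adjoint
$r_{*}$, and $i^{*}uV\simeq V\sma_{E}S$. For $L$ in $\Sp^{X}$ the
functor $V\mapsto r_{!}(uV\sma L)$ preserves colimits, so it has the
form $V\mapsto V\sma_{E}\Gamma L$. This defines a $\Mod_{E}$-linear
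functor $\Gamma\colon\Sp^{X}\to\Mod_{E}$ lifting $r_{!}$; the action of
$E$ is the cap product. We have equivalences of $E$-modules
\begin{equation}\label{gamma}
\Gamma i_{!}S\simeq S,\qquad \Gamma r^{*}M\simeq C\sma M,\qquad
\Hom(\Gamma L,S)\simeq\Hom_{\Sp^{X}}(L,S_{X}).
\end{equation}

The map $\delta\colon R\to\hR$ is the effect of $\Gamma$ on
endomorphisms of $i_{!}S$. It is a map of augmented ring spectra, where
$\hR\to\Hom(S,S)=S$ forgets $E$-linearity. The category $\thickS$ is
equivalent to the category of compact $\hR$-modules, and
$\kappa=K(\delta)$. In particular, (2) implies (1) in
Theorem~\ref{main}. By \eqref{gamma}, the contravariant functor
$\Ext_{R}(-,S)$ of \cite{BM} differs from $\Gamma$ by the self-duality
$\Hom(-,S)$ of $\thickS$, so the choice of variance does not affect our
results.

Recall that $G(X)$ is the $K$-theory of the thick subcategory of
$\Sp^{X}$ generated by $S_{X}$.

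\begin{prop}\label{formal}
For every connected $X$, the functor $u$ induces an equivalence of
$E_{\infty}$ ring spectra $K(DX)\to G(X)$, and $\kappa_{X}$ is a map of
modules over this ring spectrum.
\end{prop}

\begin{proof}
The functor $u$ is an equivalence on endomorphisms of the unit, so it
restricts to a symmetric monoidal equivalence between the thick
subcategories generated by the units. Compact $E$-modules act on
compact $R$-modules and on $\thickS$, and $\Gamma$ is linear for these
actions. Now apply the lax symmetric monoidal functor $K$ \cite{BGT2}.
\end{proof}

For a based map $f\colon X\to X'$, the projection formula identifies
$\Gamma f_{!}$ with $\Gamma$ followed by restriction along $DX'\to DX$.
Restriction therefore gives a ring map $\hR_{X}\to\hR_{X'}$ compatible
with $\delta$.

\begin{lem}\label{modp}
If $f$ is a mod $p$ homology equivalence, then $\hR_{X}\to\hR_{X'}$ is
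an equivalence after $p$-completion.
\end{lem}

\begin{proof}
The map $DX'\to DX$ is an equivalence mod $p$. By the bar construction,
so is $S\sma_{DX'}S\to S\sma_{DX}S$. Finally,
$\hR_{X}\simeq\Hom(S\sma_{DX}S,S)$.
\end{proof}

\section{Transfers and the double centralizer condition}
\label{sectransfer}

When $X$ is a finite complex, $S_{X}$ is compact. In this section we
show that a much weaker property suffices to compute $\hR$. Throughout,
$K(n)$ ranges over the Morava $K$-theories at all primes and all
heights $0\leq n<\infty$, with $K(0)=H\bQ$.

\begin{defn}
A \emph{transfer} for $X$ is a map $e\colon V\to E$ of compact
$E$-modules such that $u(e)\colon uV\to S_{X}$ factors through a
compact object of $\Sp^{X}$. Its \emph{degree} is the map of spectra
$e\sma_{E}S\colon V\sma_{E}S\to S$. We say that $X$ \emph{has enough
transfers} if for each $K(n)$ there is a transfer whose degree is
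surjective on $K(n)$-homology.
\end{defn}

Call a spectrum \emph{harmonic} if it is local with respect to the sum
of all the $K(n)$. Harmonic spectra are closed under shifts, cofibers,
limits, and the functors $\Hom(W,-)$. Hopkins and Ravenel \cite{HR}
prove that the $p$-localization of a suspension spectrum $M$ is
harmonic. It follows that $M$ is harmonic. Indeed, a spectrum $W$ that
is acyclic for all $K(n)$ is rationally trivial, hence is the sum of
its $p$-localizations, and
$\Hom(W_{(p)},M)\simeq\Hom(W_{(p)},M_{(p)})\simeq 0$.

For $L$ in $\Sp^{X}$, let $\Phi(L)$ be the fiber of the map
\[
i^{*}L=\Hom_{\Sp^{X}}(i_{!}S,L)\longrightarrow\Hom_{E}(S,\Gamma L)
\]
induced by $\Gamma$. The functor $\Phi$ is exact, and $\Phi(i_{!}S)$ is
the fiber of $\delta$.

\begin{lem}\label{const}
If $X$ has enough transfers and $M$ is a shift of a suspension
spectrum, then $\Phi(r^{*}M)\simeq 0$.
\end{lem}

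\begin{proof}
For an $E$-module $Z$, let $Q(Z)$ be the cofiber of the evaluation map
of $E$-modules
\[
Z\sma M\longrightarrow\Hom(\Hom(Z,S),M),
\]
and put $N(Z)=\Hom_{E}(S,Q(Z))$. Take $Z=C$, so that
$\Hom(C,S)\simeq E$, and consider
\[
M\longrightarrow\Hom_{E}(S,C\sma M)\longrightarrow
\Hom_{E}(S,\Hom(E,M))\simeq M.
\]
The first map has fiber $\Phi(r^{*}M)$, and the second has cofiber
$N(C)$. The second map forgets $E$-linearity and composes with the
counit $r_{!}r^{*}M\to M$. Hence the composite is the adjunction
equivalence
$\Hom_{\Sp^{X}}(i_{!}S,r^{*}M)\simeq\Hom(r_{!}i_{!}S,M)$, and it
suffices to prove that $N(C)\simeq 0$.

The spectra $M$ and $C\sma M$ are harmonic, hence so is $Q(C)$. The bar
resolution writes $N(C)$ as the totalization of the spectra
$\Hom(E^{\sma\bullet},Q(C))$, so $N(C)$ is harmonic. It remains to show
that it is acyclic for every $K(n)$.

The functor $N$ vanishes on modules whose underlying spectrum is
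finite. Also, a compact $E$-module $V$ is dualizable, so
$V\sma_{E}(-)$ commutes with $Q$ and with $\Hom_{E}(S,-)$. Since $E$
acts on $\Hom_{E}(S,-)$ through $E\to S$, we get equivalences
\[
N(V\sma_{E}C)\simeq V\sma_{E}N(C)\simeq(V\sma_{E}S)\sma N(C),
\]
natural in $V$. Now let $e$ be a transfer, with $u(e)$ factoring
through the compact object $U$. Then $e\sma_{E}C=\Gamma u(e)$ factors
through the $E$-module $\Gamma U$, whose underlying spectrum is finite.
Applying $N$, we find that $(e\sma_{E}S)\sma N(C)$ is null. If the
degree of $e$ is surjective on $K(n)$-homology, then
$K(n)\sma(e\sma_{E}S)$ has a section. The identity of $K(n)\sma N(C)$
is therefore null.
\end{proof}

To pass from constant objects to $i_{!}S$ we use the cobar tower. Let
$JL$ be the fiber of the unit $L\to r^{*}r_{!}L$. Iteration gives a
tower $\dotsb\to J^{2}L\to JL\to L$. The functor $J$ preserves
colimits, and
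\begin{equation}\label{conn}
i^{*}JL\simeq L\sma_{R}\overline{R}.
\end{equation}

\begin{thm}\label{criterion}
If $X$ has enough transfers, then the fiber of $\delta_{X}$ is
equivalent to $\lim_{k}i^{*}J^{k}i_{!}S$. If in addition $X$ is simply
connected, then $\delta_{X}$ is an equivalence.
\end{thm}

\begin{proof}
For any $L$, the map $r_{!}L\to r_{!}r^{*}r_{!}L=C\sma r_{!}L$ has a
retraction given by $C\to S$. Hence $r_{!}JL\to r_{!}L$ is null and
$r_{!}JL\simeq\Sigma^{-1}X\sma r_{!}L$. Put $L_{k}=J^{k}i_{!}S$. Then
$r_{!}L_{k}\simeq\Sigma^{-k}\Sigma^{\infty}X^{\sma k}$, and
$\lim\Gamma L_{k}\simeq 0$ because limits of modules are computed on
underlying spectra.

The cofiber of $L_{k+1}\to L_{k}$ is $r^{*}r_{!}L_{k}$, so
Lemma~\ref{const} shows that $\Phi(L_{k+1})\to\Phi(L_{k})$ is an
equivalence. Thus $\Phi(L_{0})\simeq\lim\Phi(L_{k})$ is the fiber of
\[
\lim i^{*}L_{k}\longrightarrow\Hom_{E}(S,\lim\Gamma L_{k})\simeq 0.
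\]
If $X$ is simply connected, then $\overline{R}$ is $1$-connective. By
\eqref{conn}, $i^{*}L_{k}$ is then $k$-connective, and the limit
vanishes.
\end{proof}

\section{Finitely generated cohomology and the existence of transfers}
\label{secfg}

We construct transfers from data in ordinary homology. Write
$\bZ_{X}=r^{*}H\bZ$ and $\Lambda=H\bZ\sma R$, so that $\bZ_{X}$-modules
in $\Sp^{X}$ are the same as $\Lambda$-modules. The following notion is
modeled on the Koszul complexes of \cite[\S4]{DGI}, with an added
condition on degree.

\begin{defn}
A \emph{Koszul object} for $X$ is a compact $\Lambda$-module $P$ such
that $i^{*}P$ is a compact $H\bZ$-module, together with
$\Lambda$-module maps $\bZ_{X}\to P\to\bZ_{X}$ whose composite is
multiplication by a nonzero integer.
\end{defn}

\begin{lem}\label{koszul}
Let $X$ be simply connected, with $H^{*}(X;\bZ)$ finitely generated as
a ring and $H^{*}(X;\bQ)$ finite dimensional. Then $R$ has finite type
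and $X$ has a Koszul object.
\end{lem}

\begin{proof}
Since $X$ is simply connected of finite type, $\Omega X$ has finite
type. Taking high even powers of the generators of positive degree, we
obtain torsion classes $x_{1},\dotsc,x_{s}$ of even degree such that
$H^{*}(X;\bZ)$ is a finite module over $\bZ[x_{1},\dotsc,x_{s}]$. Let
$P_{j}$ be the fiber of
$x_{j}\colon\bZ_{X}\to\Sigma^{|x_{j}|}\bZ_{X}$, and let $P$ be the
smash product of the $P_{j}$ over $\bZ_{X}$. Then $i^{*}P$ is compact.
If $m>0$ kills all the $x_{j}$, then multiplication by $m$ on $\bZ_{X}$
lifts to each $P_{j}$, so multiplication by $m^{s}$ factors through
$P$.

The $\bZ$-linear dual of $r_{!}P$ is the iterated cofiber of
$x_{1},\dotsc,x_{s}$ acting on the integral cochains of $X$. Its
homotopy groups form a finite $\bZ[x_{1},\dotsc,x_{s}]$-module killed
by each $x_{j}^{2}$, and hence a finitely generated abelian group. As
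$r_{!}P$ has finite type, it follows that
$r_{!}P=P\sma_{\Lambda}H\bZ$ is a compact $H\bZ$-module.

Wall's argument now shows that $P$ is compact. Suppose that $r_{!}P$
has Tor-amplitude in $[a,b]$. Since $P$ is bounded below and
$\pi_{0}\Lambda=\bZ$, the module $P$ is $a$-connective and
$\pi_{a}P\cong\pi_{a}r_{!}P$. Choose a map from a finite sum of copies
of $\Sigma^{a}\Lambda$ to $P$ that is surjective on $\pi_{a}$, and
bijective on $\pi_{a}$ if $a=b$. For its cofiber the amplitude lies in
$[a+1,b]$ if $a<b$, and the cofiber vanishes if $a=b$. Induction on
$b-a$ finishes the proof.
\end{proof}

\begin{thm}\label{enough}
If $R$ has finite type and $X$ has a Koszul object, then $X$ has enough
transfers.
\end{thm}

We keep these hypotheses for the next two lemmas. Let
$r_{c}\colon\Sp^{X}\to\Mod_{E}$ be the colimit preserving functor that
agrees with $r_{*}$ on compact objects:
\[
r_{c}L=\colim_{U\to L}r_{*}U,
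\]
a filtered colimit over the compact objects mapping to $L$. The natural
map $r_{c}\to r_{*}$ is Klein's norm map \cite{Klein},
\cite[\S I.4]{NS}. Let $\aI$ be the thick subcategory of $\Sp^{X}$
generated by the objects $i_{!}W$ with $W$ of finite type. It contains
$i_{!}H\bZ$, and so contains the Koszul object $P$.

\begin{lem}\label{norm}
The norm map $r_{c}L\to r_{*}L$ is an equivalence for $L$ in $\aI$.
\end{lem}

\begin{proof}
The $\bZ_{X}$-module $P$ is fiberwise dualizable, so the projection
formula gives
\[
\Hom_{\Lambda}(P,\Lambda)\simeq
r_{*}(P^{\vee}\sma_{\bZ_{X}}i_{!}H\bZ)\simeq r_{*}i_{!}(i^{*}P^{\vee}).
\]
The left side is bounded below because $P$ is compact. The finitely
generated group $\pi_{0}i^{*}P$ has positive rank, so $H\bZ$ is a
retract of $i^{*}P^{\vee}$. Hence $r_{*}i_{!}H\bZ$ is $d$-connective
for some integer $d$. The same then holds with $\bZ$ replaced by any
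finitely generated abelian group.

Let $W$ be $c$-connective of finite type. Since $R$ is connective,
$i_{!}W\simeq\lim i_{!}\tau_{\leq m}W$. Therefore $r_{*}i_{!}W$ is the
limit of a tower whose $m$-th layer is $(m+d)$-connective, for
$m\geq c$. It follows that $r_{*}i_{!}W$ is $(c+d)$-connective. In
particular $r_{*}i_{!}S$ is $d$-connective, and so
$r_{c}i_{!}W\simeq(r_{*}i_{!}S)\sma W$ is also $(c+d)$-connective.

The norm map is an equivalence on $i_{!}W$ when $W$ is finite. For $W$
of finite type, its cofiber is thus unchanged on collapsing a finite
skeleton of $W$. By the estimates above, this cofiber is arbitrarily
highly connected.
\end{proof}

Put $I=r_{c}S_{X}$, and let $T$ be the cofiber of the norm map
$I\to r_{*}S_{X}=E$. The next argument is the one used by Nikolaus and
Scholze to make Tate constructions multiplicative.

\begin{lem}\label{tate}
The map $E\to T$ is the unit of an $E_{\infty}$ $E$-algebra.
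\end{lem}

\begin{proof}
Let $\aC\subset\Sp^{X}$ consist of the objects whose fiber has finite
type. It is an essentially small stable symmetric monoidal category. It
contains $\aI$ because $R$ has finite type, and $\aI$ is a tensor ideal
in it by the projection formula. By \cite[Theorem~I.3.6]{NS}, the
quotient functor $\aC\to\aC/\aI$ is symmetric monoidal, so the
endomorphism spectrum of $S_{X}$ in $\aC/\aI$ is an $E_{\infty}$
$E$-algebra. By \cite[Theorem~I.3.3]{NS},
\[
\Hom_{\aC/\aI}(L',S_{X})\simeq\colim_{L\to S_{X}}\Hom_{\aC}(L',S_{X}/L),
\]
naturally in $L'$, where the filtered colimit runs over objects of
$\aI$ mapping to $S_{X}$. Taking $L'=i_{!}S$, which is zero in the
quotient, shows that $\colim L\simeq S_{X}$ in $\Sp^{X}$. Taking
$L'=S_{X}$ identifies our algebra with the cofiber of
$\colim r_{*}L\to E$. By Lemma~\ref{norm},
$\colim r_{*}L\simeq\colim r_{c}L\simeq I$.
\end{proof}

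\begin{proof}[Proof of Theorem~\ref{enough}]
By Lemma~\ref{tate}, we have a cofiber sequence
\begin{equation}\label{cofib}
I\sma_{E}S\longrightarrow S\longrightarrow T\sma_{E}S
\end{equation}
whose second map is the unit of an $E_{\infty}$ ring spectrum.

We first show that this unit is torsion. The composite
$r_{c}\to r_{*}\to i^{*}$ is a transformation of colimit preserving
functors to spectra. Its value on $\bZ_{X}=S_{X}\sma H\bZ$ is therefore
the smash product of $I\to E\to S$ with $H\bZ$. The map
$S_{X}\to\bZ_{X}\to P$ gives an element of $\pi_{0}r_{*}P$, which is
$\pi_{0}r_{c}P$ by Lemma~\ref{norm}. Its image under $P\to\bZ_{X}$ is a
class in $H_{0}(I;\bZ)$ that maps to a nonzero element of
$H_{0}(S;\bZ)$. Thus $I\to S$ is rationally surjective. It factors
through the first map of \eqref{cofib}, so the unit is torsion.

An $E_{\infty}$ ring spectrum whose unit is torsion is acyclic for
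every $K(n)$ \cite[Proposition~4.2]{MNN}. Hence, for each $K(n)$, the
element $1\in K(n)_{0}S$ lifts to $K(n)_{0}(I\sma_{E}S)$. The functor
$K(n)_{0}((-)\sma_{E}S)$ commutes with filtered colimits. The lift
therefore comes from $r_{*}U$ for some $U\to S_{X}$ with $U$ compact,
and then from some compact $E$-module $V\to r_{*}U$. Let $e$ be the
composite $V\to r_{*}U\to E$. By adjunction $u(e)$ factors through $U$,
and the degree of $e$ is surjective on $K(n)$-homology.
\end{proof}

Lemma~\ref{koszul} and Theorems~\ref{enough} and~\ref{criterion} show
that (3) implies (2) in Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{plus}]
We may assume that the finite cover $Y\to X$ is regular, with group
$\pi$. By the theorem of Evens \cite{Evens}, $H^{*}(\pi;\bZ)$ is a
finitely generated ring and $H^{*}(\pi;H^{*}(Y;\bZ))$ is a finite
module over it. The Serre spectral sequence shows that $H^{*}(X;\bZ)$
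is also a finite module over it. So $H^{*}(X;\bZ)$ is a finitely
generated ring with finite dimensional rationalization. The space
$X^{+}$ is simply connected and $DX^{+}\simeq DX$, and the implication
just proved applies to $X^{+}$.
\end{proof}

The next section needs one example that is not simply connected.

\begin{prop}\label{cyclic}
For $X=BC_{p}$, the map $\delta$ is an equivalence after
$p$-completion.
\end{prop}

\begin{proof}
The norm and augmentation $\bZ\to\bZ[C_{p}]\to\bZ$ form a Koszul
object. By Theorems~\ref{enough} and~\ref{criterion}, we must show that
$\lim i^{*}J^{k}i_{!}S$ vanishes mod $p$.

Consider the class of objects $L$ for which the tower
$\{\pi_{j}i^{*}J^{k}L\}_{k}$ is pro-zero for every $j$. It is closed
under shifts and extensions. If $L=r^{*}M$, then $L\to r^{*}r_{!}L$ has
a retraction given by $r^{*}$ of the counit. So $JL\to L$ is null and
$JL$ is again constant, and the class contains $L$. Since
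$\bF_{p}[C_{p}]$ is a finite extension of trivial modules, the class
contains $i_{!}H\bF_{p}$, and hence $i_{!}\tau_{\leq j}(S/p)$. By
\eqref{conn} the spectra $i^{*}J^{k}i_{!}S$ are connective, so
\[
\pi_{j}(i^{*}J^{k}i_{!}S\sma S/p)\cong
\pi_{j}\,i^{*}J^{k}i_{!}\tau_{\leq j}(S/p).
\]
These towers are pro-zero, and the result follows.
\end{proof}

\section{The fundamental group and the Koszul duality map}
\label{secpi}

In this section $X$ is an arbitrary connected space. If $g$ is a
nontrivial element of $\pi_{1}X$, then $g^{p}\neq 1$ for $p=3$ or for
$p=5$. Theorem~\ref{pione} therefore follows from
Propositions~\ref{notonto} and~\ref{notinj} below, according to whether
$H_{1}(X;\bF_{p})$ is nonzero or zero.

\begin{prop}\label{notonto}
If $H_{1}(X;\bF_{p})\neq 0$, then $\kappa_{X}$ is not surjective on
$\pi_{1}$.
\end{prop}

\begin{proof}
Choose a based map $X\to BC_{p}$ and $g\in\pi_{1}X$ mapping to a
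generator $t$. Proposition~\ref{cyclic} gives maps of ring spectra
\[
\hR_{X}\longrightarrow(\hR_{BC_{p}})^{\wedge}_{p}\simeq
(\splus C_{p})^{\wedge}_{p}\longrightarrow H\bZ_{p}[C_{p}],
\]
whose composite with $\delta_{X}$ factors through $H\bZ[C_{p}]$. Taking
determinants gives a homomorphism
$K_{1}(\hR_{X})\to\bZ_{p}[C_{p}]^{\times}$ that carries the image of
$\kappa_{X}$ into $\bZ[C_{p}]^{\times}$.

The element $2-g\in\pi_{0}R$ has augmentation $1$. Its image under
$\delta$ is thus an $E$-module endomorphism of $S$ that is an
equivalence on underlying spectra, that is, a unit of $\pi_{0}\hR_{X}$.
The determinant of its class in $K_{1}$ is $2-t$. This is not a unit of
$\bZ[C_{p}]$, since $\bZ[C_{p}]/(2-t)\cong\bZ/(2^{p}-1)$.
\end{proof}

In the other case we find a class in the kernel. For the rest of the
section $p$ is odd, and $K$, $TC$, and the spectra in the following
square are $p$-completed. For a connected based space $Y$ with free
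loop space $\aL Y$, there is a natural pullback square
\[
\xymatrix@C+1pc{
TC(\splus\Omega Y)\ar[r]^-{\lambda}\ar[d]
&\Sigma(\splus\aL Y)_{hS^{1}}\ar[d]^{\trf}\\
\splus\aL Y\ar[r]^{1-\Delta_{p}}&\splus\aL Y,
}
\]
where $\trf$ is the circle transfer and $\Delta_{p}$ precomposes a loop
with the $p$-th power map \cite{BHM}, \cite[Theorem~IV.3.6]{NS}.

For a connective ring spectrum $B$, let $\Psi(B)$ be the fiber of
$K(B)\to K(H\bZ\sma B)$. The cyclotomic trace identifies it with the
fiber of $TC(B)\to TC(H\bZ\sma B)$ \cite[7.0.0.2]{DGM}. Since
$p$-complete $TC$ of connective ring spectra inverts mod $p$
equivalences,
\begin{equation}\label{psi}
\Psi(B)\simeq\Psi(B^{\wedge}_{p}).
\end{equation}
We also write $\lambda$ for the composite of $\lambda$ with
$\Psi\to K\to TC$.

Let $\aL_{m}\subset\aL S^{1}$ be the component of loops of degree $m$,
and let $b_{m}\in\pi_{1}\Sigma(\splus\aL S^{1})_{hS^{1}}$ be the class
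of a point of $\aL_{m}$. Let $q=2p^{2}-2p-2$, and let
$\beta_{1}\in\pi_{q}S$ be Toda's element of order $p$ \cite{Ravenel}.

\begin{lem}\label{class}
There is a class $z\in\pi_{q+1}\Psi(\splus\Omega S^{1})$ with
$\lambda(z)=\beta_{1}b_{p}$.
\end{lem}

\begin{proof}
Evaluation at the base point is an equivalence $\aL_{m}\to S^{1}$. Let
$c_{m}\in\pi_{1}\splus\aL S^{1}$ be the corresponding fundamental
class. Since $\Delta_{p}$ commutes with evaluation,
$\Delta_{p}c_{m}=c_{pm}$. At an odd prime, the transfer takes the class
of a point to the class of its orbit, up to a universal sign, so
$\trf(b_{m})=\pm mc_{m}$. Hence
\[
\trf(b_{p}-pb_{1})=\pm p(c_{p}-c_{1})=\mp(1-\Delta_{p})(pc_{1}).
\]
The square gives $y\in\pi_{1}TC(\splus\Omega S^{1})$ with
$\lambda(y)=b_{p}-pb_{1}$, and then
$\lambda(\beta_{1}y)=\beta_{1}b_{p}$.

By the calculation of B\"okstedt and Madsen \cite{BoM,BoM2}, the
connective cover of $TC(\bZ)$ has the homotopy groups of the
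$p$-completion of $j\vee\Sigma j\vee\Sigma^{3}ku$, where $j$ is the
connective image of $J$ spectrum. In positive even degrees these vanish
unless the degree is divisible by $2p-2$. Thus $\pi_{q}TC(\bZ)=0$, and
$\beta_{1}$ acts as zero on the homotopy groups of the
$TC(\bZ)$-module $TC(H\bZ\sma\splus\Omega S^{1})$. So $\beta_{1}y$
lifts to the required class $z$.
\end{proof}

\begin{prop}\label{notinj}
Let $p$ be odd. If $H_{1}(X;\bF_{p})=0$ and some $g\in\pi_{1}X$ has
$g^{p}\neq 1$, then the $p$-completion of $\kappa_{X}$ is not injective
on $\pi_{q+1}$.
\end{prop}

\begin{proof}
Regard $g$ and $1$ as based maps $S^{1}\to X$, and put
\[
w=g_{*}z-1_{*}z\in\pi_{q+1}\Psi(R).
\]
Project $\Sigma(\splus\aL X)_{hS^{1}}$ onto the summand of the
component of $g^{p}$, and then collapse that component to a point. This
takes $\lambda(g_{*}z)$ to $\beta_{1}\in\pi_{q+1}\Sigma S$. It takes
$\lambda(1_{*}z)$ to zero because $g^{p}\neq 1$. So $w$ has nonzero
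image in $\pi_{q+1}K(R)$.

The map $\delta$ factors through the connective cover
$B=\tau_{\geq 0}\hR$, and it suffices to show that $w$ maps to zero in
$\pi_{q+1}\Psi(B)$. Since $H_{1}(X;\bF_{p})=0$, the map
$X\to X^{\wedge}_{p}$ is a mod $p$ homology equivalence to a simply
connected space \cite[VII.3.2]{BK}. By Lemma~\ref{modp} and the
naturality of $\delta$, the element $g$ maps to $1$ in
$\pi_{0}(\hR^{\wedge}_{p})$. The map
$\pi_{0}(B^{\wedge}_{p})\to\pi_{0}(\hR^{\wedge}_{p})$ is injective,
because $\pi_{1}((\tau_{\leq -1}\hR)^{\wedge}_{p})=0$. So $g$ maps to
$1$ in $\pi_{0}(B^{\wedge}_{p})$.

A map of associative ring spectra out of $\splus\Omega S^{1}$ is
determined up to homotopy by the image in $\pi_{0}$ of the generator of
$\pi_{1}S^{1}$. The two ring maps
$\splus\Omega S^{1}\to B^{\wedge}_{p}$ induced by $g$ and $1$ are
therefore homotopic. Hence $w$ maps to zero in
$\pi_{q+1}\Psi(B^{\wedge}_{p})$, and we conclude by \eqref{psi}.
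\end{proof}

\section{Rational cohomology and uncountable $K$-groups}
\label{secrat}

We return to uncompleted spectra. Write $\widehat{S}$ and
$\widehat{\bZ}$ for the profinite completions of $S$ and $\bZ$. The
large groups in Theorem~\ref{big} come from the equivalence
\begin{equation}\label{ext}
\Hom(H\bQ,S)\simeq\Sigma^{-1}H(\widehat{\bZ}/\bZ).
\end{equation}
We first explain how to detect elements of $\pi_{*}\hR$ in $K$-theory.
The cofiber sequence $E\to S\to\Sigma\bE$ identifies the augmentation
ideal of $\hR$ with $\Hom_{E}(\Sigma\bE,S)$. Let
\[
\rho\colon\Hom_{E}(\Sigma\bE,S)\longrightarrow\Hom(\Sigma\bE,S)
\]
be the forgetful map. It is dual to the suspension of
$\bE\to\bE\sma_{E}S$.

\begin{lem}\label{detect}
If $j\geq 1$ and the image of $\pi_{j}\rho$ is uncountable, then
$K_{j+1}(\hR)$ is uncountable.
\end{lem}

\begin{proof}
For an augmented ring spectrum $B$, the trace and the augmentation give
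a natural map
\[
K(B)\longrightarrow THH(B)\longrightarrow S\sma_{B}S\simeq
S\vee\Sigma(S\sma_{B}\overline{B}).
\]
We claim that its image on $\pi_{j+1}$ contains the image of
$\pi_{j}\overline{B}\to\pi_{j}(S\sma_{B}\overline{B})$. By naturality,
it suffices to check this for the free associative algebra on $S^{j}$,
which is $\splus\Omega S^{j+1}$. There the map is Waldhausen's
retraction $A(S^{j+1})\to\splus S^{j+1}$ \cite{Wald}, which is
surjective on homotopy groups.

Now take $B=\hR$. The map $\rho$ is linear for the left action of $\hR$
by composition, and on the target this action is through the
augmentation. So $\rho$ factors through
$\overline{B}\to S\sma_{B}\overline{B}$, and the claim applies.
\end{proof}

We also need a standard consequence of Lannes' theory.

\begin{lem}\label{lannes}
Let $X$ be simply connected of finite type, let $k>0$ be even, and let
$p>k$. If $x\in H^{k}(X;\bF_{p})$ is not nilpotent, then there is a
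based map $f\colon BC_{p}\to X$ with $f^{*}x\neq 0$.
\end{lem}

\begin{proof}
An element of an unstable algebra is nilpotent if it is killed by every
map of unstable algebras to $H^{*}(BV;\bF_{p})$, for all elementary
abelian $p$-groups $V$ \cite{HLS}. So some such map is nonzero on
$x^{p}$. Since $X$ is simply connected of finite type, this map is
induced by a map $BV\to X$ \cite[Th\'eor\`eme~0.4]{Lannes}. The image
of $x$ is a nonzero polynomial of degree $k/2<p$ in the two-dimensional
generators, plus terms involving at least two exterior generators. The
polynomial is nonzero at some vector of $V$. Restrict to the subgroup
that this vector generates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{big}]
Let $x\in H^{k}(X;\bZ)$ be the given class. The degree $k$ is even,
since classes of odd degree square to zero at odd primes. We will
construct a map $\Sigma^{-k-1}H\bQ\to\bE$ whose composite to
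$\bE\sma_{E}S$ is nonzero on rational homotopy groups. Such a composite
has a retraction. By \eqref{ext}, the image of $\pi_{k-1}\rho$ then
maps onto $\widehat{\bZ}/\bZ$, and Lemma~\ref{detect} shows that
$K_{k}(\hR)$ is uncountable. The homotopy groups of $A(X)$ are
countable because those of $R$ are, so this will prove the theorem.

For a based space $Y$ and an $E_{\infty}$ ring spectrum or commutative
ring $B$, let $\bD(Y;B)$ be the nonunital $E_{\infty}$ ring spectrum of
reduced cochains with coefficients in $B$. Put
$\bA=\widehat{\bZ}\otimes\bQ$. The arithmetic square for $S$ shows that
$\bE$ is the pullback of
\begin{equation}\label{arith}
\bD(X;\widehat{S})\longrightarrow\bD(X;\bA)\longleftarrow\bD(X;\bQ).
\end{equation}

By Lemma~\ref{lannes}, there are an infinite set $\aP$ of odd primes
and maps $f_{p}\colon BC_{p}\to X$, for $p\in\aP$, with $f_{p}^{*}x$
nonzero mod $p$. Choose a nonprincipal ultrafilter $\aU$ on $\aP$, and
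write $\prod_{\aU}$ for the ultraproduct, that is, the colimit of the
products over the sets in $\aU$. Then $\bF=\prod_{\aU}\bF_{p}$ is an
uncountable field of characteristic zero and a quotient of $\bA$. The
homotopy ring of $\prod_{\aU}\bD(BC_{p};\bF_{p})$ is the augmentation
ideal of the free graded commutative $\bF$-algebra on a class of degree
$-1$ and a class $t$ of degree $-2$. As the characteristic is zero,
this ultraproduct is the free nonunital $E_{\infty}$ $\bF$-algebra on
these classes. Sending the odd class to zero, and using that $X$ has
finite type, we obtain
\[
\theta\colon\bD(X;\bA)\to\bD(X;\bF)\simeq
\prod\nolimits_{\aU}\bD(X;\bF_{p})
\to\prod\nolimits_{\aU}\bD(BC_{p};\bF_{p})\to t\bF[t].
\]
This map is $\bA$-linear, and $\theta(x)\neq 0$.

We examine $\theta$ on the two ends of \eqref{arith}. Its restriction
to $\bD(X;\widehat{S})$ factors through
$\prod_{p\in\aP}\bD(BC_{p};S^{\wedge}_{p})$. By the Segal conjecture
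\cite{Carlsson}, the spectrum $\bD(BC_{p};S^{\wedge}_{p})$ is
equivalent to $(\splus BC_{p})^{\wedge}_{p}$, so this product is
connective. The connective cover of $t\bF[t]$ is zero. The restriction
is therefore null as a map of nonunital $E_{\infty}$ ring spectra. The
restriction to $\bD(X;\bQ)$ is represented by a map of commutative
differential graded algebras out of the Sullivan minimal model of $X$.
That model is countable, so the map factors through $t\bF_{0}[t]$ for a
countable subfield $\bF_{0}\subset\bF$. Thus $\theta$ extends to a map
from \eqref{arith} to the diagram
\[
0\longrightarrow t\bF[t]\longleftarrow t\bF_{0}[t].
\]
Let $\bE'$ be the pullback of this diagram, and let $E'=S\vee\bE'$. We
have constructed a map of augmented ring spectra $E\to E'$.

The spectrum $\bE'$ is rational, with homotopy groups $\bF/\bF_{0}$ in
degrees $-3,-5,\dotsc$ and zero otherwise. The bar filtration of
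$\bE'\sma_{E'}S$ has quotients $\bE'\sma(\Sigma\bE')^{\sma n}$, all of
which have homotopy only in odd degrees. Hence
$\bE'\to\bE'\sma_{E'}S$ is injective on homotopy groups.

Finally, choose $a\in\bA$ with $\theta(ax)\notin\bF_{0}t^{k/2}$. Since
$\bD(X;\bA)$ is rational, the class $ax$ and the boundary map of the
pullback give
\[
\Sigma^{-k-1}H\bQ\longrightarrow\Sigma^{-1}\bD(X;\bA)
\longrightarrow\bE.
\]
Its composite to $\bE'$ is nonzero on homotopy groups, and hence so is
its composite to the rational spectrum $\bE'\sma_{E'}S$. The latter
factors through $\bE\sma_{E}S$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to show that (1) implies (3). By Theorem~\ref{pione}, $X$ is
simply connected. If $H^{*}(X;\bQ)$ is infinite dimensional, then some
homogeneous generator $x$ of positive even degree is not rationally
nilpotent. The ring $H^{\mathrm{even}}(X;\bZ)[x^{-1}]$ is finitely
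generated and commutative, with nonzero rationalization. By the
Nullstellensatz it maps to a number field, and hence to a field of
characteristic $p$ for all but finitely many $p$. For these primes $x$
is not nilpotent in $H^{\mathrm{even}}(X;\bZ)/p$, which is a subring of
$H^{*}(X;\bF_{p})$. Theorem~\ref{big} now contradicts (1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{moore}]
Here $\bE=\prod_{p}\Sigma^{-n_{p}-1}S/p$. The cofiber $W$ of
$\bigvee_{p}\Sigma^{-n_{p}-1}S/p\to\bE$ has
\[
\pi_{m}W=\prod_{p}\pi_{n_{p}+m+1}(S/p)\Big/
\bigoplus_{p}\pi_{n_{p}+m+1}(S/p).
\]
So $W$ is the rationalization of $\bE$, and the stated condition says
that $W\simeq 0$.

The inclusion of the $p$-th Moore space in $X$ induces mod $p$
equivalences on $R$ and, by Lemma~\ref{modp}, on $\hR$. By the case of
finite complexes, $\delta_{X}$ is an equivalence mod $p$ for all $p$,
so its fiber is rational. The functor $\Hom(H\bQ,-)$ vanishes on
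$\overline{R}$, whose homotopy groups are finite. If $W\simeq 0$, it
also vanishes on the augmentation ideal $\Hom(\Sigma\bE\sma_{E}S,S)$ of
$\hR$. The fiber of $\delta_{X}$ is then zero.

Conversely, suppose that $\pi_{m}W\neq 0$. The dual of
$\bigvee_{p}\Sigma^{-n_{p}-1}S/p$ has finite homotopy groups, so
\eqref{ext} shows that $\pi_{-m-2}\Hom(\Sigma\bE,S)$ is uncountable.
Write $X=\Sigma Y$, so that $E$ is the pullback $S\times_{DY}S$ of
$E_{\infty}$ ring spectra. The induced map $S\sma_{E}S\to DY$ gives a
map from the fiber $\bE\sma_{E}S$ of $S\to S\sma_{E}S$ to the fiber
$\bE$ of $S\to DY$. This is a retraction of $\bE\to\bE\sma_{E}S$, so
$\rho$ is surjective on homotopy groups. Hence $\pi_{-m-2}\hR$ is
uncountable, and $\delta_{X}$ is not an equivalence.

The group $\pi_{j}(S/p)$ vanishes for $0<j<2p-3$ and is nonzero for
$j=2p-3$. For $n_{p}=p+1$ this gives $W\simeq 0$, so $\kappa_{X}$ is an
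equivalence. For $n_{p}=2p$ it gives $\pi_{-4}W\neq 0$, and
Lemma~\ref{detect} shows that $K_{3}(\thickS)$ is uncountable.
\end{proof}

\end{document}
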